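\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\I}{\mathcal{I}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\life}{\mathsf{life}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Erdos}{Erd\H{o}s}

\title{On the Ramsey Numbers of Semilinear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is \emph{semilinear} if its vertices are points of $\mathbb{R}^d$ and its edges are determined by the signs of $m$ linear functions. Tomon~\cite{Tomon} asked for the order of growth of $R_r^{d,1,m}(n)$, the number of vertices that forces such a hypergraph to have a clique or an independent set of size $n$. The best known bounds, due to Jin and Tomon~\cite{JT}, place $\log R_r^{d,1,m}(n)$ between $\Omega(n^{\lfloor r/2\rfloor-1})$ and $O(n^{4r^2m^2})$. They do not tell whether the exponent depends on $m$ at all.

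We prove that for every even $r\ge4$ and all $d,m\ge1$,
\[
\log R_r^{d,1,m}(n)=\Theta\big(n^{m(r-2)/2}\log n\big).
\]
For odd $r\ge5$ we show that the exponent is $m(r-2)/2$ up to an additive error of 2. Triples behave differently: for $r=3$ the exponent is at most 2, for every $m$.
\end{abstract}

\section{Introduction}

Hypergraphs defined by a bounded number of polynomial inequalities have much smaller Ramsey numbers than arbitrary hypergraphs are believed to have. For graphs they are polynomial~\cite{APPRS}. For $r$-uniform hypergraphs, Conlon, Fox, Pach, Sudakov, and Suk~\cite{CFPSS} showed that they grow like a tower of height $r-1$. The tower becomes lower if the points lie on a line, as shown by Bukh and Matou\v{s}ek~\cite{BM}, or if the polynomials have low degree, as shown by Adibelli and Tomon~\cite{AT}. The basic case of degree one was singled out by Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT}. It includes intersection graphs of boxes, circle graphs, and shift graphs.

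\medskip
Let $V$ be a finite ordered set. A red/blue coloring of its increasing $r$-tuples is \emph{semilinear of complexity $(d,m)$} if there are points $z_v\in\mathbb{R}^d$, $v\in V$, and affine functions $f_1,\ldots,f_m$ on $(\mathbb{R}^d)^r$ such that the color of $v_1<\cdots<v_r$ depends only on the signs, in $\{-,0,+\}$, of the numbers $f_j(z_{v_1},\ldots,z_{v_r})$. We call the $f_j$ \emph{forms}. In the notation of~\cite{JT}, $R_r^{d,1,m}(n)$ is the least $N$ such that every coloring of this kind on $N$ vertices has a monochromatic set of size $n$. Throughout, $r,d,m$ are fixed, and unspecified constants may depend on $r$ and $m$.

Tomon~\cite{Tomon} studied $r=2$ and asked for the order of the Ramsey number when $r\ge3$. Jin and Tomon~\cite{JT} proved that a single exponential suffices in every uniformity. For $r\ge4$ they showed
\[
\Omega(n^{\lfloor r/2\rfloor-1})\;\le\;\log R_r^{d,1,m}(n)\;\le\;O(n^{4r^2m^2}).
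\]
For $r=3$ they have the same upper bound and the lower bound $\Omega(n)$. What remains of Tomon's question is the exponent of $n$. For a fixed $r$, these bounds allow each of the following behaviors.
\begin{description}
\item[Bounded.] The exponent is at most some function of $r$, regardless of $m$.
\item[Linear.] The exponent is proportional to $m$.
\item[Quadratic.] The exponent is proportional to $m^2$, at least in high dimension.
\end{description}
Even for a single form, the exponent could have been linear or quadratic in $r$.

\subsection{New Results}

We show that {\bfseries Linear} holds for every $r\ge4$, with slope exactly $(r-2)/2$ in every dimension. For even $r$ we determine $\log R_r^{d,1,m}(n)$ up to a constant factor. For odd $r$ a gap of 2 remains in the exponent.

\begin{theorem}\label{thm:main}
Let $r\ge4$, $d,m\ge1$, and $h=m(r-2)$. If $r$ is even then
\[
\log R_r^{d,1,m}(n)=\Theta(n^{h/2}\log n).
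\]
If $r$ is odd then
\[
\log R_r^{d,1,m}(n)=\left\{\begin{array}{l}
\Omega(n^{\lceil h/2\rceil-2}\log n),\\
O(n^{\lceil h/2\rceil}\log n).
\end{array}\right.
\]
\end{theorem}

The lower bounds use points on the real line. The upper bounds produce $n$ vertices on which every form has constant sign, so they hold for any number of colors. The restriction $r\ge4$ is necessary, because {\bfseries Bounded} holds for triples.

\begin{theorem}\label{thm:three}
For all $d,m\ge1$, $\log R_3^{d,1,m}(n)=O(n^2\log n)$.
\end{theorem}

The closest earlier work is~\cite{JT}, whose lower bound uses one form on the line. As in that paper, our upper bound starts from monotone subsequences and aims for a set on which one term dominates each form. The sharp exponent comes from eliminating two competing terms at a time. Our construction records the first digit in which two numbers differ, as in the \Erdos--Hajnal stepping-up lemma (see~\cite{GRS}). The digit positions are themselves arranged in a lexicographic hierarchy. We classify pairs of them by their \emph{type}, as Pettie and Tardos~\cite{PT} do for the rows and columns of a 0--1 matrix.

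\subsection{Organization}

Section~\ref{sect:construction} defines the colorings, and Section~\ref{sect:mono} bounds their monochromatic sets. Section~\ref{sect:upper} gives the upper bounds and completes the proofs of both theorems. Section~\ref{sect:conclusion} lists the remaining questions.

\section{A Construction of Semilinear Colorings}\label{sect:construction}

Write $[k]=\{1,\ldots,k\}$. Let $t=h/2$ if $r$ is even and $t=\lceil h/2\rceil-2$ if $r$ is odd. The lower bound is trivial when $t=0$, so assume $t\ge1$. Let $k\ge2$, $M=8k$, and $B=4rk$.

Order $\I=[k]^t$ lexicographically. For $\delta,\delta'\in\I$, let $\type(\delta,\delta')$ be the first coordinate in which they differ, or $t+1$ if they are equal. Define the integers
\[
\theta_u=M^{t-u}\quad(u\in[t]),\qquad \theta_{t+1}=0,\qquad
\omega(\delta)=2\sum_{u=1}^t\delta(u)\,\theta_u .
\]
The vertex set, in its natural order, is
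\[
X=\Big\{\sum_{\delta\in\I}x(\delta)B^{-\omega(\delta)}\;\Big|\;x(\delta)\in[k]\text{ for all }\delta\Big\}\subset\mathbb{R}.
\]
The \emph{depth} $\delta(x,y)$ of two points is the least $\delta\in\I$ at which their digits differ.

\begin{lemma}\label{lem:scales}
\begin{enumerate}
\item If $\delta<\delta'$ have type $u$ then $\omega(\delta')-\omega(\delta)>\theta_u$.
\item If $\type(\delta,\delta')\ge w\ge2$ then $|\omega(\delta')-\omega(\delta)|<\theta_{w-1}-\theta_w$.
\item $|X|=k^{k^t}$, and for $x<y$ in $X$ of depth $\delta$ we have
$\frac12B^{-\omega(\delta)}\le y-x\le kB^{-\omega(\delta)}$.
For $x<y<z$ we have $\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Part 1.} The difference is at least $2\theta_u(1-\frac{k-1}{M-1})>\theta_u$.

\underline{Part 2.} If $w\le t$, the difference is less than $2k\theta_w<(M-1)\theta_w$. If $w=t+1$, it is $0<\theta_t$.

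\underline{Part 3.} By Part 1, $\omega$ is strictly increasing. The digits after $\delta$ therefore contribute at most $\frac{k-1}{B-1}B^{-\omega(\delta)}\le\frac12B^{-\omega(\delta)}$ to the difference of two points. This gives the estimate. It also shows that the order on $X$ is the lexicographic order of digit strings, and the other claims follow.
\end{proof}

A tuple $\bx=(x_1<\cdots<x_r)$ has \emph{positions} $p\in[r-1]$. Position $p$ has \emph{gap} $g_p=x_{p+1}-x_p$ and depth $\delta_p=\delta(x_p,x_{p+1})$. Each form will be an alternating sum of gaps, with coefficients given by the following schedule.

Assign a \emph{peak} $\pi_j\in[r-1]$ to each $j\in[m]$. Take a \emph{left word}, in which the letter $j$ occurs $\pi_j-1$ times, and a \emph{right word}, in which it occurs $r-1-\pi_j$ times. Both will have length at least $t$. Start with $a_j=1$ and $b_j=r-1$. Reading $j$ in the left word increases $a_j$ by one, and reading $j$ in the right word decreases $b_j$ by one. For $u\in[t+1]$, let $a_j(u),b_j(u)$ be the values when exactly $t+1-u$ letters of each word are unread. The intervals $A_j(u)=\{a_j(u),\ldots,b_j(u)\}$ satisfy
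\[
A_j(1)\supseteq A_j(2)\supseteq\cdots\supseteq A_j(t+1)=\{\pi_j\}.
\]
In \emph{step $u$}, the passage from $u$ to $u+1$, exactly one left endpoint and exactly one right endpoint move. For $p\in A_j(1)$ let $\life_j(p)=\max\{u\mid p\in A_j(u)\}$, and define
\[
f_j(\bx)=\sum_{p\in A_j(1)}(-1)^{p-1}B^{-\theta_{\life_j(p)}}\,g_p .
\]
The words and the coloring depend on the parity of $r$.
\begin{description}
\item[Even $r$.] Take $\lfloor m/2\rfloor$ peaks equal to $r-1$ and $\lfloor m/2\rfloor$ equal to $1$. If $m$ is odd, the remaining peak is $\pi_m=r/2$. Both words list their letters in increasing order, and both have length $t$. A tuple is red iff all the forms are positive.
\item[Odd $r$.] Among the first $m-1$ peaks, take $\lfloor m/2\rfloor$ equal to $r-1$ and the rest equal to $1$. Let $\pi_m=(r-1)/2$ if $m$ is odd and $\pi_m=2$ if $m$ is even. To form each word, list its letters in increasing order, then swap the two letters at every boundary between consecutive runs. All runs but the last have length $r-2\ge3$, so the swaps are disjoint. The shorter word has length $(h-1)/2$ for odd $m$ and $h/2-1$ for even $m$, which is $t+1$ in both cases. A tuple is red iff the product of the forms is positive.
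\end{description}
For example, when $r=4$ and $m=2$ there are $k^{k^2}$ points, and a tuple is red iff
\[
B^{-M}g_1-B^{-1}g_2+g_3>0\qquad\text{and}\qquad g_1-B^{-1}g_2+B^{-M}g_3>0.
\]

The \emph{mirror image} of the construction reverses the order of $X$, replaces position $p$ by $r-p$, and exchanges the two words. It multiplies every form by $(-1)^r$.

\begin{lemma}\label{lem:schedule}
The schedule and its mirror image have the following properties.
\begin{enumerate}
\item Let $r$ be even and $u\in[t+1]$, and suppose $a_j$ moves in step $\min\{u,t\}$. Then $a_i(u)$ is odd for all $i\ne j$.
\item Let $r$ be odd and $u\in[t]$. There is a $j$ such that $a_j$ moves in step $u$ or $u+1$, and $a_i(u)\ne a_j(u)$ for all $i\ne j$.
\item Let $r$ be odd. Then $\pi_i\ne\pi_m$ for all $i\ne m$, and $|A_m(t)|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arguments for Parts 1 and 2 apply equally to both words, and Part 3 is invariant under mirroring.

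\underline{Part 1.} If $i<j$ then $a_i(u)=\pi_i\in\{1,r-1\}$. If $i>j$ then $a_i(u)=1$.

\underline{Part 2.} The letter $\ell$ read in step $u$ is not the first letter of the word, since the word is longer than $t$. Call a left endpoint \emph{inner} if it lies in $\{2,\ldots,r-2\}$ just before this step. There are three cases.

If this is the first occurrence of $\ell$, the next letter is the last one of the preceding run, say $j$. Then $a_j(u)=r-2$ is the only inner endpoint.

If this is the last occurrence of $\ell$, and $\ell$ is not the letter of the last run, there are at most two inner endpoints. They are $a_\ell(u)=r-2\ge3$ and the endpoint belonging to the next run, which equals $2$. Take $j=\ell$.

In all other cases $a_\ell(u)$ is the only inner endpoint, and we again take $j=\ell$.

\underline{Part 3.} We have $2\le\pi_m\le r-3$, while the other peaks are $1$ or $r-1$. The last run of the right word has length at least 2, so this word still ends in $m$ after the swaps.
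\end{proof}

\section{Monochromatic Substructures}\label{sect:mono}

Fix a tuple and a form $f_j$. Give each position $p\in A_j(1)$ the integer $e(p)=\theta_{\life_j(p)}+\omega(\delta_p)$. Say that $p$ \emph{beats} $q$ if $e(p)<e(q)$, and call the unbeaten positions \emph{leaders}.

\begin{lemma}\label{lem:beats}
If all leaders are odd then $f_j>0$, and if all are even then $f_j<0$. For $p,q\in A_j(1)$, each of the following implies that $p$ beats $q$.
\begin{enumerate}
\item[(i)] $\delta_p<\delta_q$ and $p\in A_j(\type(\delta_p,\delta_q))$.
\item[(ii)] $p\in A_j(w)$ and $q\notin A_j(w)$ for some $w\le\type(\delta_p,\delta_q)$.
\item[(iii)] $\delta_p<\delta_q$ and $\life_j(p)\ge\life_j(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the minimum of $e(p)$. By Lemma~\ref{lem:scales}(3), the term of a leader has absolute value at least $B^{-e}/2$, while the terms of the non-leaders total at most $rkB^{-e-1}=B^{-e}/4$. Rules (i) and (iii) follow from Lemma~\ref{lem:scales}(1), and rule (ii) follows from Lemma~\ref{lem:scales}(2).
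\end{proof}

Call $\bx$ \emph{pure of type $u$} if $\delta_1\le\cdots\le\delta_{r-1}$ and every two of these depths have type $u$. When $u=t+1$ this means that all the depths are equal. We compare a pure tuple with two kinds of tuples $\bx'$, whose depths we denote by $\delta'_q$.
\begin{itemize}
\item For $v>u$ and $p\in[r-2]$, $\bx'$ is a \emph{$v$-variant at $p$} if its depths are nondecreasing, $\type(\delta'_p,\delta'_{p+1})=v$, and all other pairs of its depths have type $u$.
\item For $p\in[r-1]$, $\bx'$ is a \emph{deep variant at $p$} if $\delta'_q=\delta_q$ for $q\ne p$, and $\delta'_p$ is larger than $\delta_p$ and, when $p\le r-2$, larger than $\delta_{p+1}$.
\end{itemize}

\begin{lemma}\label{lem:signs}
Let $\bx$ be pure of type $u$.
\begin{enumerate}
\item The only leader of $f_j$ on $\bx$ is $a_j(u)$.
\item On a $v$-variant at $p$, the sign of $f_j$ is reversed if $a_j(u)=p<a_j(v)$, and is unchanged otherwise.
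\item On a deep variant at $p$, the sign of $f_j$ is unchanged if $a_j(u)\ne p$. It is reversed if $a_j(u)=p<\pi_j$. It is also reversed if $u=t+1$, $p=\pi_j$, and $|A_j(t)|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We refer to the rules of Lemma~\ref{lem:beats}.

\underline{Part 1.} Position $a_j(u)$ beats the earlier positions by (ii). It beats the later ones by (i) if $u\le t$, and by (ii) if $u=t+1$.

\underline{Part 2.} If $a_j(u)\ne p$, the proof of Part 1 applies to the variant. If $a_j(u)=p=a_j(v)$, we need only check in addition that $p$ beats $p+1$. This holds by (i) if $v\le t$, and by (ii) if $v=t+1$.

Suppose $a_j(u)=p<a_j(v)$. Then $p+1\in A_j(u)$, so $p+1$ beats every $q<p$ by (ii) and every $q>p+1$ by (i). There is a $w$ with $u<w\le v$ and $a_j(w)=p+1$, so it also beats $p$ by (ii).

\underline{Part 3.} Passing to the variant increases $e(p)$, if $p\in A_j(1)$, and changes no other value of $e$. This proves the first claim.

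If $a_j(u)=p<\pi_j$ then $u\le t$ and $\life_j(p+1)\ge\life_j(p)\ge u$. Hence $p+1$ beats every $q<p$ by (ii), every $q>p+1$ by (i), and $p$ by (iii).

In the last case $A_j(t)\subseteq\{p-1,p,p+1\}$. Any $q\in A_j(t)\setminus\{p\}$ beats $p$ by (i), and beats every position outside $A_j(t)$ by (ii). So all leaders lie in $\{p-1,p+1\}$.
\end{proof}

The next two lemmas show that every set much larger than $k$ contains a pure tuple and a full collection of variants.

\begin{lemma}\label{lem:pairs}
For each $s$ there is a $c_s$, independent of $k$, with the following property. If $E\subseteq[k]^s$ and $|E|>c_sk$, then for some $u<v\le s$ there are $r$ disjoint pairs in $E$ such that the elements of each pair first differ in coordinate $v$, and elements of different pairs first differ in coordinate $u$.
\end{lemma}

\begin{proof}
Let $c_1=1$, so that the case $s=1$ is vacuous, and let $c_s=1+rsc_{s-1}$. Partition $E$ by the first coordinate. If some class has more than $c_{s-1}k$ elements, apply induction to it. Otherwise more than $rs$ classes have at least two elements. Choose a pair in each. Some $r$ of these pairs share the same $v$, and we take $u=1$.
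\end{proof}

\begin{lemma}\label{lem:unavoidable}
There is a $C$, independent of $k$, such that every $Y\subseteq X$ with $|Y|>Ck$ has the following property, possibly after passing to the mirror image. For some $u\in[t+1]$, $Y$ contains a pure tuple of type $u$ together with either
\begin{enumerate}
\item[(A)] a $v$-variant at every $p\in[r-2]$, for one fixed $v>u$, or
\item[(B)] a deep variant at every $p\in[r-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1<y_2<\cdots$ be the points of $Y$ and let $D_i=\delta(y_i,y_{i+1})$. By Lemma~\ref{lem:scales}(3), $\delta(y_i,y_l)=\min\{D_i,\ldots,D_{l-1}\}$. A \emph{summit} is a run $D_i=\cdots=D_{i'}$ that has a strictly smaller neighbor on each side. Associate the pair $\{y_i,y_{i+1}\}$ with it.

Between two summits there is a term smaller than both. Thus their pairs are disjoint, and all four depths from one pair to the other are equal and are smaller than the depth within either pair.

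Suppose there are at least $c$ summits, where $c$ is a large constant. Choose a point from each associated pair. Color a triple $x<y<z$ of chosen points by the type and the relative order of $\delta(x,y)$ and $\delta(y,z)$. By Ramsey's theorem, after mirroring if necessary, there are $r$ pairs whose larger points $x_1<\cdots<x_r$ form a pure tuple. Now replace $x_p$ by the smaller point of the pair containing $x_{p+1}$. If $p>1$, the depth at $p-1$ becomes $\min\{\delta_{p-1},\delta_p\}=\delta_{p-1}$. The depth at $p$ becomes the depth within that pair. The result is a deep variant at $p$, so (B) holds.

If there are fewer than $c$ summits, then $(D_i)$ is covered by at most $2c$ monotone stretches of consecutive terms. Take the longest, which has at least $(|Y|-1)/(2c)$ terms. After mirroring if necessary, it is nondecreasing. For any indices $i_1<\cdots<i_{r-1}$ in this stretch, the tuple
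\[
(y_{i_1},\ldots,y_{i_{r-1}},y_{i_{r-1}+1})
\]
has depths $D_{i_1},\ldots,D_{i_{r-1}}$. A value $\delta$ occurs fewer than $k$ times in the stretch, because the digit at $\delta$ increases with each occurrence. Append to each term its occurrence number as coordinate $t+1$. This embeds the stretch in $[k]^{t+1}$, preserving order and types. If $C$ is large enough, Lemma~\ref{lem:pairs} gives $u<v$ and $r$ pairs of terms. One term from each of $r-1$ pairs yields a pure tuple of type $u$. Taking the first $r-2$ pairs, with both terms of the $p$th and one term of each other pair, yields a $v$-variant at $p$. So (A) holds.
\end{proof}

\begin{lemma}\label{lem:lower}
Every monochromatic subset of $X$ has at most $Ck$ points.
\end{lemma}

\begin{proof}
Let $|Y|>Ck$, and let $\bx$ be the pure tuple of type $u$ given by Lemma~\ref{lem:unavoidable}. We find a variant of the other color. The argument uses only Lemmas~\ref{lem:schedule} and~\ref{lem:signs}, so it applies in the mirror image as well.

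Suppose $r$ is even. Take $j$ as in Lemma~\ref{lem:schedule}(1), and let $\bx'$ be the variant at $p=a_j(u)$. (In case (A) we have $u\le t$, so $p<\pi_j$ and this variant exists.) By Lemma~\ref{lem:signs}(2,3), $f_j$ has opposite signs on $\bx$ and $\bx'$. All other forms are positive on $\bx$, since their leaders are odd. If $p$ is odd then $\bx$ is red and $\bx'$ is blue. If $p$ is even then $\bx$ is blue. In that case $a_i(u)\ne p$ for $i\ne j$, so the other forms stay positive and $\bx'$ is red.

Suppose $r$ is odd. Choose $j$ as follows.
\begin{itemize}
\item In case (A) with $v=u+1$, let $a_j$ be the left endpoint that moves in step $u$.
\item In case (A) with $v\ge u+2$, and in case (B) with $u\le t$, take $j$ from Lemma~\ref{lem:schedule}(2).
\item In case (B) with $u=t+1$, let $j=m$ and recall Lemma~\ref{lem:schedule}(3).
\end{itemize}
In each case, Lemma~\ref{lem:signs} shows that the variant at $p=a_j(u)$ reverses the sign of $f_j$ and preserves the signs of all other forms. Hence the product changes sign.
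\end{proof}

\section{Upper Bounds}\label{sect:upper}

We now consider arbitrary forms on an ordered vertex set. Each can be written as $f(x_1,\ldots,x_r)=\sum_{a=1}^rP_a(x_a)$, where the $P_a$ are real functions of the vertices. By the \Erdos--Szekeres theorem~\cite{ES}, a real function on $N$ vertices is constant or strictly monotone on some $N^{1/3}$ of them.

A \emph{length} is a function $\mu(x,y)=Q(y)-Q(x)$, defined for $x\le y$, with $Q$ strictly increasing. For an interval $J$ of vertices, write $\mu(J)=\mu(\min J,\max J)$. The first lemma shows that, at polynomial cost, every form can be made to resemble those of Section~\ref{sect:construction}.

\begin{lemma}\label{lem:normal}
Let $f$ be a form on $N$ vertices. There is a set of $N^{\Omega(1)}$ vertices on which either $f$ has constant sign, or
\begin{equation}\label{eq:normal}
f(\bx)=E(\bx)+\sum_{p\in A}\sigma_p\,\mu_p(x_p,x_{p+1}),\qquad
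|E(\bx)|\le\frac1r\max_{p\in A}\mu_p(x_p,x_{p+1}),
\end{equation}
for some nonempty $A\subseteq[r-1]$, signs $\sigma_p=\pm1$, and lengths $\mu_p$.
\end{lemma}

\begin{proof}
Let $S=P_1+\cdots+P_r$. Pass to a subset on which $S$ has constant sign and $|S|$ is monotone. The statement is invariant under reversing the order, so assume $|S|$ is nondecreasing. With $T_p=P_{p+1}+\cdots+P_r$ we have
\[
f(\bx)=S(x_1)+\sum_{p=1}^{r-1}\big(T_p(x_{p+1})-T_p(x_p)\big).
\]
Pass to a subset, of size $N'=N^{\Omega(1)}$, on which each $T_p$ is constant or strictly monotone. The nonconstant ones define $A$, $\sigma_p$, and $\mu_p$, and we put $E(\bx)=S(x_1)$. If $A$ is empty then $f$ has constant sign.

Otherwise cut the set into about $\sqrt{N'}$ intervals of about equal size. If some interval $J$ has $\mu_p(J)<|S(\min J)|/r$ for all $p\in A$, then $f$ has the sign of $S$ on $J$. If none does, there is a $p\in A$ such that at least a $1/r$ fraction of the intervals have $\mu_p(J)\ge|S(\min J)|/r$. Keep the first vertex of every $r^2$th such interval. Any two kept vertices $x<y$ span $r^2$ of these intervals, so $\mu_p(x,y)\ge r|S(x)|$. Therefore $|S(x_1)|\le|S(x_p)|\le\mu_p(x_p,x_{p+1})/r$ on the kept vertices.
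\end{proof}

Both conclusions of Lemma~\ref{lem:normal} pass to subsets. Apply it to the forms in turn, and discard those of constant sign. Each remaining $f_j$ satisfies \eqref{eq:normal}, with lengths $\mu_{j,p}$. We call $\mu_{j,p}(x_p,x_{p+1})$ the \emph{term} at position $p$. If this term is at least $r$ times every other term, then $f_j(\bx)$ has sign $\sigma_{j,p}$.

Let $V$ be a set of at least $r$ vertices. Position $p$ of $f_j$ is \emph{dead} on $V$ if, on every tuple from $V$, its term is at most $1/r$ times the largest term of $f_j$. Otherwise it is \emph{alive}. A dead position stays dead on subsets and never supplies the largest term. So every form has an alive position, and a form with only one has constant sign. Call a form \emph{open} if it has at least two, and define
\[
\phi(V)=\sum_j\big(\text{number of alive positions of $f_j$}-1\big),\qquad 0\le\phi(V)\le h.
\]
A set is \emph{homogeneous} if every form has constant sign on it.

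\begin{lemma}\label{lem:two}
Let $n,s\ge r$ and $K=m^2r^4+1$. If $|V|\ge(Ks)^{2n}$ then $V$ contains either a homogeneous set of size $n$, or a set $V'$ of size $s$ with $\phi(V')\le\phi(V)-2$.
\end{lemma}

\begin{proof}
Assume some form is open, as otherwise $V$ is homogeneous. For each open $f_j$, let $\alpha_j<\beta_j$ be its first and last alive positions. Let $Z=Ks$. We try to construct intervals $I_0\supset I_1\supset\cdots\supset I_{2n}$ of $V$ with $|I_i|=Z^{2n-i}$, starting from any $I_0$.

Cut $I=I_i$ into $Z$ equal intervals, and let $J$ be one of them other than the first and the last. Call $J$ \emph{left-good} if
\[
\mu_{j,\alpha_j}(\min I,\min J)\ge r\,\mu_{j,q}(J)
\]
for every open $f_j$ and each of its positions $q>\alpha_j$. Call it \emph{right-good} if
\[
\mu_{j,\beta_j}(\max J,\max I)\ge r\,\mu_{j,q}(J)
\]
for every open $f_j$ and each of its positions $q<\beta_j$. If some $J$ is good in either sense, let $I_{i+1}=J$.

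Suppose all $2n$ steps succeed. By symmetry, assume that $n$ of them chose a left-good interval, and take the $n$ distinct vertices $\min I_i$ from these steps. Consider a tuple of these vertices and an open $f_j$, and put $a=\alpha_j$. If $x_a=\min I_i$ then all later vertices of the tuple lie in $I_{i+1}$. Hence the term at $a$ is at least $r$ times each later term. The earlier positions are dead, so the term at $a$ is the largest, and it is also at least $r$ times each earlier term. The $n$ vertices are therefore homogeneous.

Suppose instead that the construction stops at $I$. Each of the $Z-2$ candidates violates the left condition for some $(j,q)$ \emph{and} the right condition for some $(j',q')$. At least $(Z-2)/(mr)^2\ge r^2s$ candidates share the same $(j,q,j',q')$; call them \emph{bad}. Let $V'$ consist of $s$ vertices, the first vertices of every $r^2$th bad interval. Put $a=\alpha_j$ and $b=\beta_{j'}$, and let $x<y<z$ be in $V'$.

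There are at least $r^2$ bad intervals $J$ within $[y,z]$, and each satisfies
$r\mu_{j,q}(J)>\mu_{j,a}(\min I,\min J)\ge\mu_{j,a}(x,y)$.
There are at least $r^2$ within $[x,y]$, and each satisfies
$r\mu_{j',q'}(J)>\mu_{j',b}(\max J,\max I)\ge\mu_{j',b}(y,z)$.
Summing gives
\[
\mu_{j,q}(y,z)\ge r\,\mu_{j,a}(x,y)
\qquad\text{and}\qquad
\mu_{j',q'}(x,y)\ge r\,\mu_{j',b}(y,z).
\]
For a tuple from $V'$, apply the first inequality to $(x_a,x_q,x_{q+1})$ and the second to $(x_{q'},x_{q'+1},x_{b+1})$. Since $q\ge a+1$ and $q'+1\le b$, they show that position $a$ of $f_j$ and position $b$ of $f_{j'}$ are dead on $V'$. Both were alive on $V$, and they are distinct even if $j=j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bounds take $k=\lfloor(n-1)/C\rfloor$. The coloring of $X$ has complexity $(1,m)$, and by Lemma~\ref{lem:lower} it has no monochromatic set of size $n$. Hence
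\[
\log R_r^{d,1,m}(n)\ge k^t\log k=\Omega(n^t\log n).
\]

For the upper bounds let $n\ge r$, and define $N_0=n$, $N_1=(Kr)^{2n}$, and $N_i=(KN_{i-2})^{2n}$. We claim that every $V$ with $\phi(V)\le i$ and $|V|\ge N_i$ has a homogeneous subset of size $n$. For $i=0$, $V$ itself is homogeneous. For $i=1$, apply Lemma~\ref{lem:two} with $s=r$; its second outcome is impossible because $\phi\ge0$. For $i\ge2$, apply it with $s=N_{i-2}$ and use induction.

The recurrence gives $\log N_h=O(n^{h/2}\log n)$ for even $h$, and $\log N_h=O(n^{(h+1)/2})$ for odd $h$. The $m$ applications of Lemma~\ref{lem:normal} change the logarithm of the number of vertices by only a constant factor, so $\log R_r^{d,1,m}(n)=O(\log N_h)$.
\end{proof}

For triples we begin with the greedy argument of \Erdos{} and Rado, as adapted in~\cite{CFPSS}. We finish with a decomposition in the spirit of Simon's factorization forests~\cite{Simon}.

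\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $f_j=P_j(x)+P'_j(y)+P''_j(z)$. At polynomial cost, assume that all $3m$ of these functions are monotone. Let $L=(2m+1)2^{2m+1}n^2$.

We choose vertices $x_1<x_2<\cdots$ while keeping an interval $U$ of later vertices, such that the sign of each $f_j(x_a,x_b,z)$ with $a<b$ is the same for all $z\in U$. Remove $x_{i+1}=\min U$ from $U$. Each of the $mi$ new signs changes at most twice along $U$, so the changes cut $U$ into at most $2mi+1$ intervals, and we keep the largest. Starting from $(2mL+2)^L=2^{O(n^2\log n)}$ vertices, we obtain $x_1,\ldots,x_L$ and a vertex $z$ in the final $U$.

For $a\le b$ let $\sigma_j(a,b)\in\{-1,0,1\}$ be the sign of $P_j(x_a)+P'_j(x_b)+P''_j(z)$. For $a<b<c$, the color of $(x_a,x_b,x_c)$ is determined by these signs. Give the pair $a<b$ the color of $(x_a,x_b,z)$. It suffices to find $n$ indices whose pairs all have the same color.

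If $P_j$ and $P'_j$ are monotone in the same direction, then $\sigma_j(a,a)$ is monotone in $a$, and $\sigma_j(a,b)$ lies between $\sigma_j(a,a)$ and $\sigma_j(b,b)$. So all such $\sigma_j$ are constant on some interval of at least $L/(2m+1)$ indices. Restrict to that interval. Each other $\sigma_j$, negated if necessary, is nondecreasing as $[a,b]$ grows by inclusion. For $a<b$ define the \emph{rank} of $[a,b]$ to be $m+1+\sum_j\sigma_j(a,b)\in[2m+1]$, and give singletons rank 0. Rank is monotone under inclusion, and nested intervals of equal positive rank have equal sign vectors.

We claim that an interval $I$ of rank $\rho$ contains a red set and a blue set whose sizes have product at least $|I|/2^\rho$. This is clear for $\rho=0$. Otherwise, cut $I$ greedily from the left into maximal blocks of rank less than $\rho$. Two indices in nonadjacent blocks span a whole block and the element after it, so their pair has the sign vector of $I$. Suppose its color is red. Keep the odd blocks or the even blocks, whichever cover at least half of $I$, and apply induction to each. The union of their red sets is red. Together with the largest of their blue sets, it gives a product of at least $(|I|/2)/2^{\rho-1}$. This proves the claim, and by the choice of $L$ one of the two sets has size at least $n$.
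\end{proof}

\section{Conclusion and Open Problems}\label{sect:conclusion}

The exponent $m(r-2)/2$ has a simple meaning. Each form has $r-1$ competing terms, all but one of which may have to be eliminated, and every factor of $n$ pays for two eliminations.

The coefficients in Section~\ref{sect:construction} depend on $n$, as the definition permits. This can be avoided by giving each point $x$ a coordinate $B^{-\theta_{\life_j(p)}}x$ for every pair $(j,p)$. The lower bounds then hold for one fixed relation, with coefficients in $\{0,\pm1\}$, in dimension at most $m(r-1)$.

\begin{description}
\item[Odd Uniformity.] For odd $r\ge5$ we have not determined the additive constant in the exponent. We lose in the lower bound by rounding, and by skipping the first letters of the two words, which Lemma~\ref{lem:schedule}(2) requires. Is the exponent always $\lceil m(r-2)/2\rceil$?
\item[Triples.] For $r=3$, $\log R_3^{d,1,m}(n)$ lies between $\Omega(n)$ and $O(n^2\log n)$. Is it $n^{1+o(1)}$ for every $m$?
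\item[Higher Degree.] Lemma~\ref{lem:normal} relies on writing a form as a sum of functions of one vertex each. It would be interesting to find equally precise bounds for the low-degree relations studied in~\cite{AT}.
\end{description}

\end{document}
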